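\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\W}{\mathcal W}
\newcommand{\calD}{\mathcal D}
\newcommand{\Creg}{C_{\rm reg}}
\newcommand{\CBN}{C_{\rm BN}}

\title{\textbf{A short proof of Sudakov minoration\\
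for unconditional log-concave vectors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bednorz, Martynek and Meller that
unconditional log-concave vectors with negatively associated magnitudes
satisfy Sudakov minoration with a universal constant. The labels are first
rounded to sparse integer vectors. A maximal family of disjoint events then
provides a short list of supports, and each label is close to its
restriction to a set that is half-covered by a mixture of these supports.
Random exponential weights show that there are few such sets. Negative
association is needed for a single inequality. A Pr\'ekopa--Leindler
argument with the harmonic mean proves that inequality for every
unconditional log-concave vector, so the dependence assumption can be dropped.
\end{abstract}

\section{Introduction}\label{sec:introduction}

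Let $X$ be a symmetric random vector in $\R^d$. The expected maximum over a
finite nonempty set of labels $T\subset\R^d$, and the moment metric of order
$p\ge1$, are
\[
 \W_X(T)=\E\max_{t\in T}\ip{t}{X},\qquad
 d_p(s,t)=\norm{\ip{t-s}{X}}_p .
\]
The symbol $\norm{\cdot}_p$ stands for the $L_p$ norm of a random variable or
the $\ell_p$ norm of a vector. Sudakov minoration is the assertion that $e^p$
labels at mutual $d_p$-distance at least $a$ force $\W_X(T)$ to be at least a
universal multiple of $a$.

The Gaussian case is due to Sudakov~\cite{Sudakov} and the Bernoulli case to
Talagrand~\cite{TalagrandBernoulli}. Independent symmetric coordinates with
log-concave tails were handled in \cite{TalagrandCanonical,Latala1997}.
Lata\l a~\cite{LatalaSMP} conjectured the principle for all log-concave
vectors and proved it for unconditional ones when $|T|\ge e^{p^2}$. His
reduction to labels with small supports was developed further by
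Bednorz~\cite{Bednorz}.

The closest earlier work consists of two papers of Bednorz, Martynek and
Meller. In \cite{BMM} they prove the conjecture for unconditional vectors with
negatively associated magnitudes. They average prefix encoders to select one
joint-tail witness per label, extract a subfamily on which these witnesses
separate all pairs, and control overlaps by a second use of Bernoulli
minoration. In \cite{BMM2} they give an argument, presented there as a proof
candidate, for all unconditional log-concave vectors. It keeps the encoders and
adds a core selection, a transport-entropy inequality and a softened Gibbs
functional. The proof below needs none of these constructions.

\subsection{The main result}

Put $[d]=\{1,\ldots,d\}$. A random vector is \emph{unconditional} if its law
is preserved by every reflection in a coordinate hyperplane.

\begin{definition}
The coordinates of $Y$ are \emph{negatively associated} (NA) if
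$\E f(Y_I)g(Y_J)\le\E f(Y_I)\,\E g(Y_J)$ whenever $I,J\subset[d]$ are disjoint
and $f,g$ are bounded and nondecreasing in each variable.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.1]{BMM}}]\label{thm:main}
Let $X$ be an unconditional log-concave vector in $\R^d$ such that
$(|X_i|)_{i\le d}$ is NA. Let $P\ge1$, $a>0$, and let $T\subset\R^d$ be a
finite set with $|T|\ge e^P$ and $d_P(s,t)\ge a$ for all distinct $s,t\in T$.
Then
\[
 \W_X(T)\ge ca,
\]
where $c>0$ is a universal constant.
\end{theorem}

The proof is complete at the end of Section~\ref{sec:main-proof}.
Section~\ref{sec:extension} replaces its one use of NA and so obtains the
statement proposed in \cite{BMM2}.

\begin{theorem}\label{thm:general}
Theorem~\ref{thm:main} remains true without the NA assumption.
\end{theorem}

\subsection{The proof mechanism}

We show that a set with small expected maximum has a small cover. After
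rounding, the labels are integer vectors $u$ with $\norm{u}_1\le m$, where $m$
is proportional to $P$. Let $w$ bound their expected maximum. A \emph{witness}
is a vector $z\ge0$ that the magnitudes exceed, in all coordinates at once,
with probability at least $e^{-3m}$.

Given a label $u$ and a witness $z$, consider the event that $X$ has the signs
of $u$ and magnitudes at least $z/2$ on $\supp u$, while no label collects more
than $8w$ outside $\supp u$. Each such event has probability at least
$e^{-6m}$, so a maximal disjoint family has $M\le e^{6m}$ members. Let
$S_1,\ldots,S_M$ be the supports of their labels. Every event meets a member
of the family, and a common point shows that
\[
 \min_{j\le M}\sum_{i\notin S_j}|u_i|z_i\le16w
 \qquad\text{for all $u$ and $z$.}
\]
By convexity, for each $u$ one mixture of the $S_j$ works for all $z$. Hence
$u$ is close to its restriction to the coordinates that this mixture covers
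with probability at least $1/2$. There are only $e^{O(m)}$ such restrictions,
and they are the centers of the cover.

\section{Preliminaries}\label{sec:preliminaries}

The covariance of an unconditional vector is diagonal. We discard the
coordinates that vanish almost surely and rescale the others, transforming the
labels so that the variables $\ip{t}{X}$ are unchanged. This preserves all
hypotheses. From now on $X$ is therefore unconditional, log-concave and
isotropic. In particular it has a log-concave density. The letter $m$ denotes a
positive integer. Products of vectors and inequalities between them are taken
coordinate by coordinate.

\subsection{Signs, joint tails, and the witness body}

Let $Y=(|X_i|)_{i\le d}$. We realize $X$ as $\varepsilon Y$, where
$\varepsilon$ is uniform on $\{-1,1\}^d$ and independent of $Y$. For a finite
nonempty $U\subset\R^d$ put
\begin{equation}\label{eq:Phi}
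 \Phi_U(y)=\E_\varepsilon\max_{u\in U}\sum_i\varepsilon_iu_iy_i,
 \qquad\text{so that}\qquad \W_X(U)=\E\Phi_U(Y).
\end{equation}
The function $\Phi_U$ is positively homogeneous, convex, and even in each
variable. Consequently it is nonnegative and coordinatewise nondecreasing on
$\R_+^d$.

The density of $Y$ is a multiple of the restriction of the density of $X$ to
$\R_+^d$, so $Y$ is log-concave. A convex combination of upper orthants is the
upper orthant at the same combination of their vertices. Thus
$Q(z)=\Prob(Y\ge z)$ is log-concave, and the \emph{witness body}
\[
 K=\{z\in\R_+^d:\ Q(z)\ge e^{-3m}\}
\]
is convex. Since $Q(0)=1$, we have $0\in K$ and $Q(rz)\le Q(z)^r$ for $r\ge1$.
The next lemma is a case of Lata\l a's description of
moments~\cite{LatalaMoments}; we prove it directly.

\begin{lemma}[Witnesses control sparse moments]\label{lem:witness}
If $v\in\R_+^d$ and $|\supp v|\le m$, then
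\[
 \norm{\ip{v}{Y}}_m\le4\sup_{z\in K}\ip{v}{z}.
\]
\end{lemma}

\begin{proof}
Assume $J=\supp v\ne\varnothing$, and fix $h>\sup_{z\in K}\ip{v}{z}$ and
$r\ge1$. If $\ip{v}{Y}\ge2rh$, the integers $\lfloor mv_iY_i/(rh)\rfloor$,
$i\in J$, have sum at least $2m-|J|\ge m$. Decrease them to nonnegative
integers $n_i$ with sum $m$. Then $Y\ge rz$, where $z_i=hn_i/(mv_i)$ on $J$ and
$z_i=0$ elsewhere. There are at most $\binom{2m}{m}\le4^m$ vectors $z$ of this
form. Each has $\ip{v}{z}=h$ and so lies outside $K$. Therefore
\[
 \Prob(\ip{v}{Y}\ge2rh)\le4^me^{-3mr}\le e^{-mr}\qquad(r\ge1).
\]
It follows that $\ip{v}{Y}/(2h)$ is stochastically dominated by $1+\xi/m$, with
$\xi$ exponential of mean one. Finally, $\norm{\xi}_m=(m!)^{1/m}\le m$.
\end{proof}

\subsection{Classical inputs}

We quote three estimates, in which $C_B,\CBN,\Creg\ge1$ are universal
constants. All three are also used in \cite{BMM,BMM2}, the second inside the
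sparse reduction taken from \cite{Bednorz}. The unit ball of $\ell_p^d$ is
denoted by $B_p^d$.

\begin{proposition}[Bernoulli minoration]\label{input:bernoulli}
Let $T\subset\R^d$ be finite and nonempty, and let
$b\ge\E\max_{t\in T}\ip{t}{\varepsilon}$. Then $T$ is covered by at most $e^m$
translates of $C_Bb\,(B_1^d+m^{-1/2}B_2^d)$.
\end{proposition}

This is the covering form of Talagrand's theorem \cite{TalagrandBernoulli}; see
\cite[Theorem~4.15]{LT}.

\begin{proposition}[Bobkov--Nazarov bound]\label{input:BN}
If $X$ is isotropic, unconditional and log-concave, then for every $v\in\R^d$,
\[
 \norm{\ip{v}{X}}_m\le\CBN\bigl(m\norm{v}_\infty+\sqrt m\,\norm{v}_2\bigr).
\]
\end{proposition}

This comes from \cite{BN} and appears in this form in
\cite[Section~4]{LatalaSMP}. The last input is the regular growth of moments of
a symmetric log-concave real variable $V$ \cite[Lemma~2.3]{LatalaSMP}:
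\begin{equation}\label{eq:regular}
 \norm{V}_p\le\Creg\,\frac pq\,\norm{V}_q\qquad(p\ge q\ge1).
\end{equation}

\section{Counting half-covered sets}\label{sec:counting}

Say that $D\subset[d]$ is \emph{half-covered} by the sets
$S_1,\ldots,S_M\subset[d]$ if
\[
 \sum_{j\le M}\lambda_j\one_{S_j}\ge\tfrac12\one_D
\]
for some probability vector $\lambda$, which may depend on $D$. We count these
sets by the random weighting method of Barvinok and Samorodnitsky~\cite{BS},
with exponential weights in place of their logistic ones.

\begin{lemma}[Few half-covered sets]\label{lem:count}
If $|S_j|\le m$ for all $j\le M$, then at most $(2^mM)^4$ sets are half-covered
by $S_1,\ldots,S_M$.
\end{lemma}

\begin{proof}
Let $\xi_1,\ldots,\xi_d$ be independent exponential variables of mean one, and
write $\xi(D)=\sum_{i\in D}\xi_i$. We first show that every nonempty family
$\calD$ of subsets of $[d]$ satisfies
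\begin{equation}\label{eq:weighting}
 \log|\calD|\le\E\max_{D\in\calD}\xi(D).
\end{equation}
Use induction on $d$, the case $d=0$ being trivial. Suppose that $n_1$ members
of $\calD$ contain $d$ and $n_0$ do not. If $n_0n_1=0$, delete the coordinate
$d$ and apply the induction hypothesis. Otherwise integrate
$\xi_1,\ldots,\xi_{d-1}$ first and apply it to each of the two subfamilies. The
right side of \eqref{eq:weighting} is then at least
\[
 \E\max\{\log n_0,\ \log n_1+\xi_d\}=
 \begin{cases}
  \log n_1+1,& n_1\ge n_0,\\
  \log n_0+n_1/n_0,& n_1<n_0.
 \end{cases}
\]
In both cases this is at least $\log(n_0+n_1)$, which proves
\eqref{eq:weighting}.

Now let $\calD$ be the family of half-covered sets. Each member satisfies
$\xi(D)\le2\max_j\xi(S_j)$. By Jensen's inequality and $\E e^{\xi_i/2}=2$,
\[
 \log|\calD|\le2\,\E\max_j\xi(S_j)
 \le4\log\sum_j\E e^{\xi(S_j)/2}\le4\log(2^mM).\qedhere
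\]
\end{proof}

\section{Negative association and disjoint witness events}\label{sec:events}

Let $A\subset[d]$, $z\in\R_+^d$ and $r>0$. Let $G:\R_+^d\to\R_+$ be a
continuous, nondecreasing, positively homogeneous function of the coordinates
outside $A$. If $Y$ is NA, then
\begin{equation}\label{eq:correlation}
 \Prob\bigl(Y_A\ge z_A/2,\ G(Y)\le2r\bigr)
 \ge\Prob(Y_A\ge z_A)\,\Prob\bigl(G(Y)\le r\bigr).
\end{equation}
Indeed, the definition applied to the indicators of $\{Y_A\ge z_A\}$ and
$\{G(Y)>r\}$ gives this even without the factors $1/2$ and $2$. In this section
and the next two, \eqref{eq:correlation} is the only dependence assumption.

\begin{lemma}[A short list of supports]\label{lem:list}
Let $U\subset\R^d$ be finite and nonempty, with $|\supp u|\le m$ for all
$u\in U$. Let $w>0$ satisfy $\W_X(U)\le w$. There are $M\le e^{6m}$ sets
$S_1,\ldots,S_M\subset[d]$, each of size at most $m$, such that
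\begin{equation}\label{eq:list}
 \min_{j\le M}\sum_{i\notin S_j}|u_i|z_i\le16w\qquad(u\in U,\ z\in K).
\end{equation}
\end{lemma}

\begin{proof}
For $u\in U$ and $z\in K$ define
\[
 E(u,z)=\Bigl\{x\in\R^d:\ u_ix_i\ge\tfrac12|u_i|z_i\ \text{ for all }i,\quad
   \max_{s\in U}\sum_{i\notin\supp u}s_ix_i\le8w\Bigr\}.
\]
To estimate its probability, put $A=\supp u$ and $G(y)=\Phi_U(y\one_{A^c})$.
By \eqref{eq:Phi} and monotonicity, $\E G(Y)\le w$, so
$\Prob(G(Y)\le2w)\ge1/2$. Hence \eqref{eq:correlation} gives
\[
 \Prob\bigl(Y_A\ge z_A/2,\ G(Y)\le4w\bigr)\ge\tfrac12e^{-3m}.
\]
Fix a value of $Y$ in this event. With probability at least $2^{-m}$ the signs
$\varepsilon_i$, $i\in A$, agree with those of $u$, and then $X$ satisfies the
first condition defining $E(u,z)$. The maximum in the second condition depends
only on the other signs. It is nonnegative, as the choice $s=u$ shows, and its
mean is $G(Y)\le4w$. By Markov's inequality it is at most $8w$ with probability
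at least $1/2$. Altogether,
\[
 \Prob\bigl(X\in E(u,z)\bigr)\ge2^{-m-2}e^{-3m}\ge e^{-6m}.
\]

Choose a pairwise disjoint family $E(u^1,z^1),\ldots,E(u^M,z^M)$ with $M$ as
large as possible. Then $M\le e^{6m}$. Put $S_j=\supp u^j$. Every $E(u,z)$ has
a point $x$ in common with some $E(u^j,z^j)$. The first condition for $E(u,z)$
and the second for $E(u^j,z^j)$ give
\[
 \tfrac12\sum_{i\notin S_j}|u_i|z_i\le\sum_{i\notin S_j}u_ix_i\le8w.\qedhere
\]
\end{proof}

\section{The reduced covering estimate}\label{sec:reduced}

\begin{theorem}[Covering sparse integer labels]\label{thm:reduced}
Let $U\subset\Z^d\cap mB_1^d$ be nonempty, and let $w>0$ satisfy
$\W_X(U)\le w$. Then $U$ is covered by fewer than $e^{30m}$ closed $d_m$-balls
of radius $128w$, with centers in $\R^d$.
\end{theorem}

\begin{proof}
Each $u\in U$ has at most $m$ nonzero coordinates. Take $S_1,\ldots,S_M$ from
Lemma~\ref{lem:list} and fix $u\in U$. By \eqref{eq:list}, the convex set
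\[
 \Bigl\{\Bigl(\sum_{i\notin S_j}|u_i|z_i\Bigr)_{j\le M}:\ z\in K\Bigr\}
 \subset\R^M
\]
misses the open orthant $(16w,\infty)^M$. A nonzero separating functional
$\lambda$ is bounded below on that orthant, so $\lambda\ge0$. Normalizing it to
be a probability vector, we get
\[
 \sum_i|u_i|z_i\Bigl(1-\sum_j\lambda_j\one_{S_j}(i)\Bigr)\le16w
 \qquad(z\in K).
\]
The set $D_u=\{i\in\supp u:\sum_j\lambda_j\one_{S_j}(i)\ge1/2\}$ is
half-covered, and $\sum_{i\notin D_u}|u_i|z_i\le32w$ for all $z\in K$.
Lemma~\ref{lem:witness} now gives
\[
 d_m(u,u\one_{D_u})\le\Bigl\lVert\sum_{i\notin D_u}|u_i|Y_i\Bigr\rVert_m
 \le128w.
\]

It remains to count the centers $u\one_{D_u}$. By Lemma~\ref{lem:count} there
are at most $(2^me^{6m})^4\le e^{27m}$ different sets $D_u$. Each has at most
$m$ elements, and so carries at most $2^m\binom{2m}{m}\le8^m<e^{3m}$ integer
vectors of $\ell_1$ norm at most $m$.
\end{proof}

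\section{Proof of the main theorem}\label{sec:main-proof}

The passage to sparse labels follows the idea of
\cite[Section~4]{LatalaSMP} and \cite{Bednorz}. Since
Theorem~\ref{thm:reduced} involves no small parameter, rounding to integers is
enough.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $W=\W_X(T)$. For distinct $s,t\in T$, symmetry and \eqref{eq:regular} give
\[
 2W\ge\E|\ip{t-s}{X}|\ge\frac{a}{\Creg P}.
\]
This shows that $W>0$ and settles the case $P<31$. Assume $P\ge31$ and let
$m=\lfloor P/31\rfloor$, so that $|T|\ge e^{31m}$ and $P\le62m$. Multiplying
$T$ and $a$ by a common factor, we arrange that
\begin{equation}\label{eq:normalization}
 m=8C_B\Creg W.
\end{equation}

Isotropy and \eqref{eq:regular} give $\E Y_i\ge1/(2\Creg)$. By Jensen's
inequality and monotonicity of $\Phi_T$,
\[
 \E\max_{t\in T}\ip{t}{\varepsilon}\le2\Creg\Phi_T(\E Y)
 \le2\Creg W=\frac{m}{4C_B}.
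\]
By Proposition~\ref{input:bernoulli}, some translate of
$\frac14(mB_1^d+\sqrt m\,B_2^d)$ contains a set $T'\subset T$ of exactly
$\lceil e^{30m}\rceil$ labels. Translating $T$ changes neither $W$ nor the
distances. We may thus assume that each $t\in T'$ is a sum $\alpha+\beta$ with
$\norm{\alpha}_1\le m/4$ and $\norm{\beta}_2^2\le m/16$. As
$|t_i|\le2\max\{|\alpha_i|,|\beta_i|\}$,
\[
 \sum_i\min\{|t_i|,t_i^2\}\le2\norm{\alpha}_1+4\norm{\beta}_2^2\le m .
\]

Let $\bar t\in\Z^d$ be obtained by rounding each coordinate of $t$ toward zero.
Both $|\bar t_i|$ and $(t_i-\bar t_i)^2$ are at most $\min\{|t_i|,t_i^2\}$.
Hence
\[
 \norm{\bar t}_1\le m,\qquad\norm{t-\bar t}_2\le\sqrt m,\qquad
 \norm{t-\bar t}_\infty\le1,
\]
and Proposition~\ref{input:BN} gives $d_m(t,\bar t)\le2\CBN m$. Since
$|T'|\le e^{31m}$ and $W\le m$, the set $U=\{\bar t:t\in T'\}$ satisfies
\[
 \W_X(U)\le W+\Bigl(\sum_{t\in T'}d_m(t,\bar t)^m\Bigr)^{1/m}\le C_1m,
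 \qquad C_1=1+2e^{31}\CBN .
\]

Apply Theorem~\ref{thm:reduced} with $w=C_1m$. There are fewer balls than
labels in $T'$, so for some distinct $s,t\in T'$ the points $\bar s,\bar t$ lie
in the same ball. By \eqref{eq:regular} and the triangle inequality,
\[
 a\le d_P(s,t)\le62\Creg\,d_m(s,t)\le62\Creg(4\CBN+256C_1)\,m .
\]
By \eqref{eq:normalization}, the right side is a universal multiple of $W$.
\end{proof}

\section{Removing negative association}\label{sec:extension}

To obtain Theorem~\ref{thm:general} it suffices to prove
\eqref{eq:correlation} without NA. Fix $A\subset[d]$. For
$x,y\in(0,\infty)^d$ define a mean $H(x,y)$ by
\[
 H_i(x,y)=\frac{x_i+y_i}{2}\quad(i\in A),\qquad
 H_i(x,y)=\frac{2x_iy_i}{x_i+y_i}\quad(i\notin A).
\]
The following lemma is a relative of the four-function inequalities of
Cordero-Erausquin and Maurey~\cite{CEM} and of Halikias, Klartag and
Slomka~\cite{HKS}. Its proof is the usual transport proof of the
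Pr\'ekopa--Leindler inequality.

\begin{lemma}[Harmonic and arithmetic means]\label{lem:four}
Let $0<R<\infty$. If bounded Borel functions $f_1,\ldots,f_4\ge0$ on $(0,R)^d$
satisfy
\[
 f_1(x)f_2(y)\le f_3\bigl(H(x,y)\bigr)\,f_4\Bigl(\frac{x+y}2\Bigr)
 \qquad\text{for all }x,y,
\]
then $\int f_1\int f_2\le\int f_3\int f_4$.
\end{lemma}

\begin{proof}
Let $d=1$. By homogeneity we may assume $\int f_1=\int f_2=1$. The quantile
functions $x,y:(0,1)\to(0,R)$ of these densities are increasing and satisfy
$f_1(x)x'=f_2(y)y'=1$ almost everywhere. The functions $h=H(x,y)$ and
$g=(x+y)/2$ are increasing as well. Almost everywhere, $h'g'-x'y'$ equals
\[
 \Bigl(\frac{x'-y'}2\Bigr)^2\qquad\text{or}\qquad
 \Bigl(\frac{yx'-xy'}{x+y}\Bigr)^2,
\]
according as $H$ is the arithmetic or the harmonic mean. Thus
$f_3(h)h'\cdot f_4(g)g'\ge1$ almost everywhere. The substitution inequality for
increasing functions and the Cauchy--Schwarz inequality give
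\[
 \int f_3\int f_4\ge\int_0^1f_3(h)h'\int_0^1f_4(g)g'\ge1 .
\]
For $d>1$, fix $x_d,y_d$ and apply the lemma in dimension $d-1$ to the four
corresponding sections. It shows that the integrals of $f_1,\ldots,f_4$ over
the first $d-1$ variables satisfy the one-dimensional hypothesis. The case
$d=1$ and Fubini's theorem complete the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose the density of $X$ to be log-concave and even in each variable. The
density $f$ of $Y$ is then bounded, log-concave and coordinatewise
nonincreasing on $(0,\infty)^d$. Since $H(x,y)\le(x+y)/2$,
\[
 f(x)f(y)\le f\Bigl(\frac{x+y}2\Bigr)^2
 \le f\bigl(H(x,y)\bigr)\,f\Bigl(\frac{x+y}2\Bigr).
\]
Let $A,z,r,G$ be as in \eqref{eq:correlation}, and suppose $x_A\ge z_A$ and
$G(y)\le r$. Then $H_i(x,y)\ge z_i/2$ for $i\in A$. For $i\notin A$ we have
$H_i(x,y)\le2y_i$, so $G(H(x,y))\le2r$. Lemma~\ref{lem:four} therefore applies
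on $(0,R)^d$ to
\[
 f_1=f\one_{\{x_A\ge z_A\}},\qquad f_2=f\one_{\{G\le r\}},\qquad
 f_3=f\one_{\{x_A\ge z_A/2,\ G\le2r\}},\qquad f_4=f .
\]
Letting $R\to\infty$ proves \eqref{eq:correlation}.
Sections~\ref{sec:events}--\ref{sec:main-proof} now apply unchanged.
\end{proof}

\section{Remarks on the argument}\label{sec:remarks}

Several ideas come from \cite{BMM}, although no statement of that paper is
assumed. The convex body of joint-tail witnesses is used there, as are convex
separation and the passage to sub-supports. The function $G$ in
Lemma~\ref{lem:list}, and the application of NA between a support and its
complement, are taken from the proof of \cite[Lemma~5.2]{BMM}. Counting
disjoint sets of large measure is the device behind the Pajor--Talagrand proof
of the dual Sudakov inequality \cite[Section~3.3]{LT}. Returning from a dual
estimate by separation is in the spirit of convexified packing~\cite{AMST}.

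The simplification has two sources. First, the events $E(u,z)$ prescribe the
signs on $\supp u$ and bound the process off it, so one common point of two
events already gives \eqref{eq:list}. No overlaps have to be counted, and no
second Bernoulli minoration is needed to restore the signs. Second, witnesses
for different labels never have to be compatible. Separation is applied to one
label at a time, and Lemma~\ref{lem:count} allows each label its own mixture.
This removes the prefix encoders, their common distribution and the graph
selection of \cite{BMM}, together with the reduction to binary coefficients.

\end{document}
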